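\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Critical $p$-Laplace equation]{A short proof of the classification of entire solutions to the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ou proved that for $\frac{n+1}{3}\le p<n$ every positive solution of the critical $p$-Laplace equation in $\R^n$ is an Aubin--Talenti bubble, and Zhang recently removed the restriction on $p$. We give a short proof which covers all $1<p<n$ at once. It uses only the maximum principle and the interior $C^{1,\alpha}$ estimate.
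\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $1<p<n$ and $p^*=\frac{np}{n-p}$. We study positive solutions of
\begin{equation}\label{eq:u}
 -\Delta_p u=u^{p^*-1}\qquad\text{in }\R^n,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. This is the Euler--Lagrange equation of the Sobolev inequality, and it is solved by the Aubin--Talenti bubbles
\begin{equation}\label{eq:U}
 U_{\lambda,z}(x)=\Bigg(\frac{\lambda^{\frac1{p-1}}\,n^{\frac1p}\big(\frac{n-p}{p-1}\big)^{\frac{p-1}p}}
 {\lambda^{\frac p{p-1}}+|x-z|^{\frac p{p-1}}}\Bigg)^{\frac{n-p}p},
 \qquad \lambda>0,\ z\in\R^n.
\end{equation}
The classification problem asks whether it has any other positive solution.

For $p=2$ there is none, by Caffarelli--Gidas--Spruck \cite{CGS}. For general $p$ and finite energy, the same was shown by Damascelli--Merch\'an--Montoro--Sciunzi \cite{DMMS}, V\'etois \cite{V16} and Sciunzi \cite{Sc}, and in another way by Ciraolo--Figalli--Roncoroni \cite{CFR}. Catino--Monticelli--Roncoroni \cite{CMR} removed the energy assumption for some $p$ in dimensions $2$ and $3$. Ou \cite{Ou} removed it for $\frac{n+1}3\le p<n$, and this range was enlarged by V\'etois \cite{V24} and Sun--Wang \cite{SW}. The proofs in \cite{CMR,Ou,V24,SW} integrate an identity in the style of Obata \cite{Ob} and Serrin--Zou \cite{SZ}. This requires second-order regularity across the critical set of $u$, and the weighted estimates for the error terms impose the restriction on $p$.

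The whole range $1<p<n$ was settled by Zhang \cite{Zh}. He classifies the solutions which attain their maximum, derives a Schoen-type Harnack inequality by means of potential estimates and a Pohozaev identity, and concludes with a theorem of Ciraolo--Gatti \cite{CG}. Le \cite{Le} treats anisotropic operators. On manifolds with nonnegative Ricci curvature, the result was proved by He--Sun--Wang \cite{HSW}. It was extended to subharmonic coefficients by Wei \cite{We} for $p=2$ and by He--Sun--Wang--Wei \cite{HSWW} for all $p$. The papers \cite{HSW,HSWW} rely on weak Bochner identities, Moser iteration and integral estimates on level sets.

In this paper we give a short proof of the Euclidean theorem. The statement contains the main theorem of \cite{Ou} and is due in this generality to \cite{Zh}.

\begin{theorem}\label{thm}
Let $1<p<n$ and let $u$ be a positive weak solution of \eqref{eq:u}. Then $u=U_{\lambda,z}$ for some $\lambda>0$ and $z\in\R^n$.
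\end{theorem}

The proof shows that a certain function $P$ of $u$ and $\nabla u$ attains its maximum, and that this happens only for bubbles. We never differentiate $\nabla u$ at a critical point. We use no weighted integral estimate, Harnack inequality, Pohozaev identity or earlier classification result, and there are no cases in $p$.

Several ideas are borrowed. The function $P$ and the identity \eqref{eq:LP} are in \cite{Ou}, and they are read as a subsolution property in \cite{CFP,SW}. Zhang \cite{Zh} used the maximum principle for $P$, and dealt with critical points by a tangent analysis and a barrier. Auxiliary functions of $u$, like the one in our last step, appear in \cite{Zh,HSW}. Combining the strong maximum principle for a $P$-function with compactness goes back to Modica \cite{Mo} and Caffarelli--Garofalo--Segala \cite{CGSe}. The closest work is that of Wei \cite{We} for $p=2$, which is extended in \cite{HSWW}. By a first contact argument, he bounds $u^{-2/(n-2)}$ from below in terms of the distance from a point where $P$ is almost maximal, and he applies this bound first on balls and then globally. We follow the same plan. Our contribution is the compactness proof of such a bound for every $p$ (Lemma \ref{lem:key}), together with a first-order proof of the strong maximum principle at critical points (Proposition \ref{prop:smp}).

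As in \cite{Ou}, a weak solution is a function in $W^{1,p}_{loc}\cap L^\infty_{loc}$ which satisfies \eqref{eq:u} in the sense of distributions. We write $B_r(x)$ for open balls and $B_r=B_r(0)$. Besides the classical maximum and comparison principles, we need only the following regularity theorem of DiBenedetto \cite{Di} and Tolksdorf \cite{To}.

\begin{itemize}
\item[(R)] \emph{If $h\in W^{1,p}_{loc}(B_2)$ solves $\Delta_ph=f$ weakly and $|h|+|f|\le K$ in $B_2$, then for each $r<2$ we have $\|h\|_{C^{1,\alpha}(B_r)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n,p,K,r$.}
\end{itemize}
In particular a positive weak solution $u$ is $C^1$, and it is positive everywhere by the strong minimum principle \cite{Va}. It also satisfies the well-known bound
\begin{equation}\label{eq:lower}
 u(x)\ge \Big(\min_{\partial B_1}u\Big)\,|x|^{-\gamma}\quad\text{for }|x|\ge1,\qquad \gamma=\frac{n-p}{p-1}.
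\end{equation}
To see this, compare $u$ on $B_T\setminus \overline B_1$ with the $p$-harmonic function $(\min_{\partial B_1}u)(|x|^{-\gamma}-T^{-\gamma})$ and let $T\to\infty$.

Section 2 introduces $P$ and proves the strong maximum principle for it. Section 3 contains the lower bound and the proof of Theorem \ref{thm}.

\section{Preliminaries}

We first transform the equation and compute two identities away from the critical set. We then study the maximum points of $P$.

\subsection{Vector fields and the fundamental identity}

Put $q=\frac p{p-1}$. Given a positive solution $u$ of \eqref{eq:u}, let
\[
 v=u^{-\frac p{n-p}},\qquad X=|\nabla v|^{p-2}\nabla v,
\]
with $X=0$ where $\nabla v=0$. Then \eqref{eq:u} reads $\dv(v^{-n/q}X)=\big(\frac p{n-p}\big)^{p-1}v^{-n/q-1}$, that is,
\begin{equation}\label{eq:v}
 \dv X=nP,\qquad\text{where}\quad P=\frac{\beta+|\nabla v|^p}{qv}=\frac{\beta+|X|^q}{qv}
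\end{equation}
and $\beta=\frac qn\big(\frac p{n-p}\big)^{p-1}$.

In order to rescale and take limits, we allow any constant $\beta\ge0$. A \emph{solution of \eqref{eq:v}} in an open set is a positive $C^1$ function satisfying \eqref{eq:v} in the sense of distributions, for some $\beta\ge0$. Thus $X$ and $P$ are continuous. By standard elliptic regularity, $v$ is smooth on $\{\nabla v\ne0\}$. We also set
\begin{equation}\label{eq:w}
 w=(qv)^{1/q},\qquad\text{so that}\quad |\nabla w|^p=\frac{|\nabla v|^p}{qv}\le P .
\end{equation}
For $M,r>0$, the function $\tilde v(y)=(Mr)^{-q}v(x+ry)$ is again a solution of \eqref{eq:v}, in general with another $\beta$, and
\begin{equation}\label{eq:scale}
 \tilde w(y)=\frac{w(x+ry)}{Mr},\qquad \tilde P(y)=\frac{P(x+ry)}{M^p}.
\end{equation}

On $\{\nabla v\neq0\}$ define, with $(DX)_{ij}=\partial_jX^i$,
\[
 A=|\nabla v|^{p-2}\Big(I+(p-2)\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\Big),\qquad E=DX-PI,
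\]
\[
 \cL f=\frac1{p-1}\dv\big(v^{2-n}A\nabla f\big).
\]
The matrix $A$ is symmetric and positive definite. Hence $\cL$ is a linear elliptic operator with smooth coefficients and no zeroth-order term.

\begin{lemma}\label{lem:id}
Let $v$ be a solution of \eqref{eq:v}. On $\{\nabla v\ne0\}$ we have
\begin{align}
 \cL P&=v^{1-n}\Tr(E^2)\ge0,\label{eq:LP}\\
 \cL\log v&=v^{-n}\Big(\frac{n\beta}q-\frac{n-p}p|\nabla v|^p\Big).\label{eq:Llog}
\end{align}
Moreover, $\cL P$ vanishes only where $E=0$.
\end{lemma}

\begin{proof}
Note that $DX=A\,D^2v$ and $A\nabla v=(p-1)X$. So $E=AS$, where $S=D^2v-PA^{-1}$ is symmetric. Therefore $\Tr(E^2)=|A^{1/2}SA^{1/2}|^2\ge0$, with equality only if $E=0$.

Differentiating $qvP=\beta+|\nabla v|^p$ gives
\begin{equation}\label{eq:gradP}
 v\nabla P=(p-1)D^2v\,X-P\nabla v=SA\nabla v=E^{t}\nabla v .
\end{equation}
In particular $vA\nabla P=(p-1)EX$, so $\cL P=\dv(v^{1-n}EX)$. From $\dv X=nP$ we get $\Tr E=0$ and $\sum_i\partial_iE_{ij}=(n-1)\partial_jP$. Hence
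\[
 \dv(v^{1-n}EX)=v^{1-n}\Tr(E^2)+(n-1)v^{-n}\big(v\nabla P-E^t\nabla v\big)\cdot X,
\]
and the last term vanishes by \eqref{eq:gradP}. This proves \eqref{eq:LP}. Finally,
\[
 \cL\log v=\dv(v^{1-n}X)=v^{-n}\big(nvP-(n-1)|\nabla v|^p\big),
\]
which is \eqref{eq:Llog}.
\end{proof}

\subsection{The strong maximum principle}

\begin{proposition}\label{prop:smp}
Let $v$ be a solution of \eqref{eq:v} in a connected open set $\Omega$. Suppose that $P\le1$ in $\Omega$, with equality at some point. Then $P\equiv1$, and there is $z\in\R^n$ such that
\begin{equation}\label{eq:model}
 qv(x)=\beta+|x-z|^q\qquad\text{in }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
We show that the relatively closed set $\{P=1\}$ is open. At its points where $\nabla v\neq0$, this follows from \eqref{eq:LP} and Hopf's strong maximum principle \cite[Theorem 3.5]{GT}.

Now let $P=1$ and $\nabla v=0$ at some point, which we take as the origin. Then $\beta=qv(0)>0$. The inequality $P\le1$ says that $|\nabla v|^p\le qv-\beta$. So the continuous function $\rho=(qv-\beta)^{1/q}$ satisfies $|X|\le\rho$ and $\rho(0)=0$, and $|\nabla\rho|\le1$ wherever $\rho>0$. In any ball $B_r\Subset\Omega$ it follows that $|X|\le\rho\le|x|$, and therefore
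\[
 0\le 1-P=\frac{\rho^q-|X|^q}{qv}\le\frac{|x|^q-|X|^q}\beta\le\frac{qr^{q-1}}\beta\big(|x|-|X|\big).
\]
Testing the equation $\dv(x-X)=n(1-P)$ with $(r-|x|)_+$, we obtain
\begin{align*}
 \int_{B_r}\big(|x|-|X|\big)\le\int_{B_r}(x-X)\cdot\frac x{|x|}
 &=n\int_{B_r}(1-P)(r-|x|)\\
 &\le\frac{nqr^q}\beta\int_{B_r}\big(|x|-|X|\big).
\end{align*}
If $nqr^q<\beta$, this forces $|X|=|x|$ in $B_r$, and hence $P=1$ in $B_r$.

Thus $P\equiv1$ in $\Omega$. The set $\{X\ne0\}$ is nonempty because $\dv X=n$, and $DX=I$ on it by Lemma \ref{lem:id}. On one of its components $G$ we therefore have $X=x-z$ for some $z$. Since $X$ is continuous and vanishes on $\Omega\cap\partial G$, we have $\Omega\cap\partial G\subset\{z\}$. As $n\geq2$, the set $\Omega\setminus\{z\}$ is connected, so it lies in $G$. Hence $X=x-z$ in $\Omega$, and $P\equiv1$ becomes \eqref{eq:model}.
\end{proof}

By the scaling \eqref{eq:scale}, the proposition shows that $P$ is constant in any ball in which it attains a positive interior maximum. Consequently, for any solution defined near $\overline B_r(x)$,
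\begin{equation}\label{eq:wmp}
 P(x)\le\max_{\partial B_r(x)}P .
\end{equation}

\section{Proof of Theorem \ref{thm}}

The functions \eqref{eq:model} satisfy $w(x)\ge|x-z|$, and hence $w(x)+w(y)\ge|x-y|$. The next lemma says that half of this inequality remains true when $P$ is only almost maximal at $x$.

\begin{lemma}\label{lem:key}
There is $\varepsilon=\varepsilon(n,p)\in(0,1)$ with the following property. Let $v$ be a solution of \eqref{eq:v} in $B_{2R}(x)$, and let $M>0$ be such that
\[
 P^{1/p}\le M\ \text{ in }B_{2R}(x),\qquad P(x)^{1/p}\ge(1-\varepsilon)M .
\]
Then
\begin{equation}\label{eq:key}
 w(x)+w(y)\ge\frac M2|x-y|\qquad\text{for all }y\in B_R(x).
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $r\mapsto w(x)+\min_{|y-x|=r}w(y)-\frac12Mr$ is positive at $r=0$. If \eqref{eq:key} fails, it vanishes at some $r\in(0,R)$, and by \eqref{eq:scale} we may arrange that $x=0$ and $r=M=1$. So if no $\varepsilon$ works, there are solutions $v_j$ in $B_2$, with constants $\beta_j\ge0$, such that
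\[
 P_j\le1\ \text{ in }B_2,\qquad P_j(0)\to1,\qquad w_j(0)+\min_{\partial B_1}w_j=\frac12 .
\]
By \eqref{eq:w} we have $|\nabla w_j|\le1$. Hence the $v_j$ are uniformly bounded in $B_2$, and so are the constants $\beta_j\le qv_j$. Also $0\le\Delta_pv_j\le n$. By (R), along a subsequence $\beta_j\to\beta$ and $v_j\to v\ge0$ in $C^1_{loc}(B_2)$. The function $w=(qv)^{1/q}$ satisfies
\begin{equation}\label{eq:half}
 w(0)+\min_{\partial B_1}w=\frac12 .
\end{equation}
On the open set $\{w>0\}$, the $P_j$ converge locally uniformly, and $v$ is a solution of \eqref{eq:v} with $P=\lim P_j\le1$.

We claim that $P=1$ at some point of $\{w>0\}$. If $w(0)>0$, the origin is such a point. If $w(0)=0$, then $w\ge\frac12$ on $\partial B_1$ by \eqref{eq:half}, and \eqref{eq:wmp} applied to $v_j$ gives
\[
 \max_{\partial B_1}P=\lim_{j\to\infty}\max_{\partial B_1}P_j\ge\lim_{j\to\infty}P_j(0)=1 .
\]
This proves the claim.

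By Proposition \ref{prop:smp}, there are a component $G$ of $\{w>0\}$ and a point $z\in\R^n$ such that $w(y)\ge|y-z|$ in $G$. Since $w$ is continuous and vanishes on $B_2\cap\partial G$, we have $B_2\cap\partial G\subset\{z\}$, and so $G\supset B_2\setminus\{z\}$. Thus $w(y)\ge|y-z|$ throughout $B_2$. For $|y|=1$ this gives
\[
 w(0)+w(y)\ge|z|+|y-z|\ge1,
\]
which contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $v$, $w$ and $P$ be associated with $u$ as in Section 2. Here $\beta>0$, so $P>0$. Since $w=q^{1/q}u^{-1/\gamma}$, the bound \eqref{eq:lower} gives $w(x)\le C(1+|x|)$ in $\R^n$, with $C$ depending on $u$.

\medskip
\emph{Step 1: $P$ is bounded.} Given $T>0$, let $x$ be a maximum point of $(T-|x|)P(x)^{1/p}$ on $\overline B_T$, and put $d=T-|x|>0$. For $y\in B_{\varepsilon d}(x)$ we have $T-|y|\ge(1-\varepsilon)d$, and hence
\[
 P(y)^{1/p}\le M:=\frac{P(x)^{1/p}}{1-\varepsilon}.
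\]
Lemma \ref{lem:key}, with $2R=\varepsilon d$ and $|y-x|=\varepsilon d/4$, yields $\varepsilon dM/8\le2\max_{\overline B_T}w$. By the choice of $x$,
\begin{equation}\label{eq:grad}
 (T-|y|)P(y)^{1/p}\le dM\le\frac{16}\varepsilon\max_{\overline B_T}w\qquad\text{for all }y\in B_T .
\end{equation}
Dividing by $T$ and letting $T\to\infty$, we get $P^{1/p}\le16C/\varepsilon$ in $\R^n$.

The dilation $u\mapsto\mu^{\frac{n-p}p}u(\mu\,\cdot)$ preserves \eqref{eq:u} and the family \eqref{eq:U}, and replaces $P$ by $\mu P(\mu\,\cdot)$. We may therefore assume that $\sup_{\R^n}P=1$.

\medskip
\emph{Step 2: $v(y)\to\infty$ as $|y|\to\infty$.} Choose $x$ with $P(x)^{1/p}\ge1-\varepsilon$. Lemma \ref{lem:key} applies with $M=1$ and every $R$, so
\[
 w(y)\ge\tfrac12|y-x|-w(x)\qquad\text{for all }y\in\R^n .
\]

\medskip
\emph{Step 3: $P$ attains its supremum.} By Steps 1 and 2, for each $\delta>0$ the function $P-\delta\log v$ has a global maximum point $x_\delta$. For every $y$,
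\[
 P(x_\delta)\ge P(y)-\delta\log v(y)+\delta\log\min_{\R^n} v ,
\]
and so $P(x_\delta)\to1$ as $\delta\to0$.

If $\nabla v(x_\delta)\ne0$, then at $x_\delta$ we have $\cL(P-\delta\log v)\le0$, and hence $\cL\log v\ge0$ by \eqref{eq:LP}. By \eqref{eq:Llog}, this means that
\[
 |\nabla v(x_\delta)|^p\le\frac{n(p-1)}{n-p}\,\beta .
\]
The same bound is trivial if $\nabla v(x_\delta)=0$. It follows that
\[
 qv(x_\delta)=\frac{\beta+|\nabla v(x_\delta)|^p}{P(x_\delta)}
\]
stays bounded as $\delta\to0$. By Step 2 the points $x_\delta$ stay bounded, and $P=1$ at any of their limit points.

\medskip
Proposition \ref{prop:smp} now gives $qv=\beta+|x-z|^q$ in $\R^n$. Recalling that $u=v^{-\frac{n-p}p}$ and $\beta=\frac qn\big(\frac p{n-p}\big)^{p-1}$, we conclude that $u=U_{\lambda,z}$ with $\lambda=\beta^{1/q}$.
\end{proof}

\begin{remark}
The estimate \eqref{eq:grad} uses the equation only near $\overline B_T$. Taking $T=2R$ and using $P\ge\beta w^{-q}$, we recover Zhang's Schoen-type Harnack inequality \cite{Zh}: every positive weak solution of $-\Delta_pu=u^{p^*-1}$ in $B_{3R}$ satisfies
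\[
 \Big(\sup_{B_R}u\Big)\Big(\inf_{B_{2R}}u\Big)^{p-1}\le C(n,p)\,R^{p-n}.
\]
\end{remark}

\end{document}
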